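\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{announced}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\Rh}{\mathcal R_>}
\newcommand{\sdim}{\operatorname{s-dim}}
\newcommand{\diam}{\operatorname{diam}}

\title{Avoiding Vectors of Higher Rank\\ by a Covering Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\Rh$ be the set of unit vectors of higher rank on a closed,
nonpositively curved manifold $M$. Reinold proved that if the structured
dimension of $\Rh$ is less than $\frac12\dim M$, then for each $\epsilon>0$
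there is a closed set of rank one vectors which is invariant under the
geodesic flow and $\epsilon$-dense in every unit tangent sphere.

We give a short proof from convexity, the flat strip theorem and Brouwer's
fixed point theorem. It involves no deformations and no transversality, and it
only requires the base points of $\Rh$ to form a set of covering dimension
less than $\frac12\dim M$.

\section{Preliminaries}

Subsection~\ref{intro} presents the theorem and its history, and
Subsection~\ref{structure} outlines the proof and names its sources. The other
two subsections fix the notation and list the classical results that we quote.

\subsection{Introduction}\label{intro}

Let $M$ be a closed Riemannian manifold of nonpositive sectional curvature with
unit tangent bundle $p:UM\to M$. A subset $Z\subset UM$ is called
\textbf{full} if $p(Z)=M$. Thus a full, flow invariant set provides a complete
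geodesic through every point. We ask what such a set can avoid if it is also
closed.

\paragraph{Earlier Work}
In constant negative curvature, Burns and Pollicott found such sets avoiding a
prescribed vector (unpublished, see \cite[Section~1.1]{Re03}). In dimension at
least three, Schroeder~\cite{Sch} treated variable negative curvature, and
Buyalo and Schroeder~\cite{BS} treated a prescribed rank one vector in
nonpositive curvature. Reinold \cite[Theorems~9.1 and~9.2]{Re03}, see also
\cite{Re04}, showed that the whole set $\Rh$ of higher rank vectors can be
avoided if it is small enough. There are related avoidance results for
negatively curved manifolds~\cite{PP}, Gromov hyperbolic Hadamard
manifolds~\cite{Bo} and locally symmetric spaces~\cite{AGK}.

\paragraph{The Size of the Higher Rank Set}
Reinold measures $\Rh$ by its \textbf{structured dimension} $\sdim\Rh$. This is
the least $k$ for which $p(\Rh)$ lies in a locally finite union of closed
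submanifolds of $M$, possibly with boundary, of dimension at most $k$. We work
with the covering dimension $\dim p(\Rh)$, which is never larger
(Lemma~\ref{compare}).

\paragraph{Main Theorem}
Under the hypothesis on $\sdim\Rh$, the following is Reinold's theorem.

\begin{announced}
Let $M$ be a closed $n$-manifold of nonpositive curvature. Assume that
$\sdim\Rh<n/2$, or merely that $\dim p(\Rh)<n/2$. Then for each $\epsilon>0$
there is a closed, flow invariant set $Z_\epsilon\subset UM\setminus\Rh$ such
that $Z_\epsilon\cap U_oM$ is $\epsilon$-dense in $U_oM$ for every $o\in M$. In
particular, $Z_\epsilon$ is full and $\epsilon$-dense in $UM$.
\end{announced}

\paragraph{What Becomes Simpler}
The only earlier proof known to us is Reinold's, and we compare with the text
of~\cite{Re03}. It deforms two spheres of directions infinitely often and then
intersects the limits. For this it needs a contraction estimate that holds at
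all small scales (Section~5 there), deformations of large spheres away from a
stratified set with linear bounds on the displacement (Section~7), and control
of the accumulated errors (Section~8).

We do not move any vector. Instead we show that the bad directions cannot cover
a certain cube, and none of these three ingredients is needed. The hyperbolicity
that remains concerns a single scale and follows directly from the flat strip
theorem.

\subsection{Structure of this Note}\label{structure}

\paragraph{Section~\ref{small}:}
A neighbourhood of a $k$-dimensional set is covered by $k+1$ open sets, none of
which can contain a long path. This is the familiar colouring of dimension
theory, compare Ostrand~\cite{Os}.

\paragraph{Section~\ref{hyper}:}
Two rays from one point which are slightly apart at a place far from all higher
rank geodesics will soon be far apart. This is a weak form of the widening
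property in \cite{BS,Re03}. The compactness argument is of a standard kind,
compare Ballmann~\cite{Ba}.

\paragraph{Section~\ref{rays}:}
As in~\cite{Re03}, rays are inspected at a sequence of control times. We let
these times depend on an extra parameter and show that the bad pairs of
direction and parameter lie in $k+1$ open sets with small path components. The
nested subpaths used for this are modelled on arguments for expansive
homeomorphisms, compare Ma\~n\'e~\cite{Ma} and Kato~\cite{Ka}.

\paragraph{Section~\ref{lines}:}
Forward and backward rays together give $2k+2$ such sets. By the Hex theorem
(Gale~\cite{Ga}), they cannot cover a cube of dimension $2k+2$. This step takes
the place of the intersection argument of \cite{BS,Re03}.

\subsection{Notation}

We may assume that $M$ is connected, and write $M=X/\Gamma$ with $X$ the
universal covering and $n=\dim M$. The geodesic with initial vector $v$ is
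$\gamma_v$. A unit vector $v$ has \textbf{higher rank} if there is a nonzero
parallel Jacobi field along $\gamma_v$ orthogonal to $\dot\gamma_v$, and
\textbf{rank one} otherwise. The set $\Rh\subset UM$ is flow invariant. It is
closed, since a limit of orthogonal parallel Jacobi fields of unit length is
again such a field. If $\Rh$ is empty we can take $Z_\epsilon=UM$, so we assume
that it is not. We put
\[
R:=p(\Rh)\subset M
\]
and write $\tilde R\subset X$ for the preimage of this compact set.

The bundle $UM$ carries the Sasaki metric, in which the distance of two vectors
with the same base point is at most their angle. A \textbf{path} is a continuous
map on a compact interval, a \textbf{subpath} is a restriction to a compact
subinterval, and the diameter of a path is that of its image.

\subsection{Classical Results}

Besides Brouwer's fixed point theorem we quote three facts. See \cite{BGS,EO}
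for the first two and \cite{En} for the third.

\paragraph{Convexity}
For geodesics $\alpha,\beta$ in $X$ the function $t\mapsto d(\alpha(t),\beta(t))$
is convex. In particular, for $v,w\in U_oX$ and $0\le t\le t'$,
\begin{equation}\label{convex}
t\,\|v-w\|\;\le\; d(\gamma_v(t),\gamma_w(t))\;\le\; d(\gamma_v(t'),\gamma_w(t')).
\end{equation}

\paragraph{Flat Strips}
If two unit speed geodesics $\alpha,\beta:\mathbb R\to X$ have different images
and $d(\alpha(t),\beta(t))$ is bounded, then they bound a flat, totally geodesic
strip. In particular they have higher rank, so they lie in $\tilde R$.

\paragraph{Covering Dimension}
For a compact metric space $K$, the inequality $\dim K\le k$ means that every
finite open cover has a finite open refinement in which no point belongs to more
than $k+1$ members. Closed subsets of $[0,1]^k$ have this property. By the sum
theorem, so does $K$ if it is a countable union of closed subsets with this
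property.

\section{Sets of Small Dimension}\label{small}

We first compare the two notions of dimension. Then we derive the only
consequence of the dimension bound on $R$ that will be used.

\begin{lemma}\label{compare}
$\dim R\le\sdim\Rh$.
\end{lemma}

\begin{proofof}{Lemma~\ref{compare}}
Let $k=\sdim\Rh$. Then $R$ is covered by finitely many submanifolds, and hence
by countably many embedded compact cubes, of dimension at most $k$. Apply the
sum theorem to the intersections of $R$ with these cubes.
\end{proofof}

\begin{lemma}[Colouring]\label{colour}
If $\dim R\le k$, there are $\delta\in(0,\frac12)$ and open sets
$V_0,\dots,V_k\subset X$ with the following properties.
\begin{enumerate}
\item[(a)] Every $x\in X$ with $d(x,\tilde R)\le\delta$ lies in some $V_i$.
\item[(b)] For each $i$, every path in $X$ of diameter at least $1$ has a
subpath of diameter at least $\delta$ that misses $V_i$.
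\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{colour}}
Cover $R$ by finitely many open subsets of $M$, each contained in a ball whose
radius is less than $\frac12$ and less than the injectivity radius, so that no
point of $R$ lies in more than $k+1$ of them. Their lifts form a
$\Gamma$-invariant, locally finite family $(O_a)$ of open subsets of $X$ of
diameter less than $1$. Put $f_a(x):=d(x,X\setminus O_a)$, and list these
numbers in decreasing order as $g_0(x)\ge g_1(x)\ge\dots\ge0$. The functions
$g_i=\max_{\#B=i+1}\min_{a\in B}f_a$ are $1$-Lipschitz and $\Gamma$-invariant.
Hence the gaps
\[
h_i:=g_i-g_{i+1}\ge0\qquad(0\le i\le k)
\]
are $2$-Lipschitz and $\Gamma$-invariant. On $\tilde R$ we have $g_0>0$ and
$g_{k+1}=0$, so $\max_ih_i>0$. Since $R$ is compact, there is
$\delta\in(0,\frac12)$ with $\max_ih_i>4\delta$ on $\tilde R$. The sets
$V_i:=\{h_i>2\delta\}$ then satisfy~(a).

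If $h_i(x)>0$, the set $B(x)$ of the $i+1$ indices $a$ with the largest values
$f_a(x)$ is well defined. It is constant on the open ball of radius $h_i(x)/2$
about $x$, and $x\in O_a$ for $a\in B(x)$. So a path on which $h_i>0$ stays in a
single $O_a$. A path of diameter at least $1$ must therefore pass through a zero
of $h_i$. The closed $\delta$-ball about this zero misses $V_i$ and is too small
to contain the path. Following the path from the centre, forwards or backwards,
until it first meets the boundary of the ball gives~(b).
\end{proofof}

\section{Hyperbolicity at a Single Scale}\label{hyper}

The next lemma is the only step of the proof that uses the geometric meaning of
the rank.

\begin{lemma}[Widening]\label{widen}
For every $\delta>0$ there is $L>0$ such that, for all $o\in X$, $v,w\in U_oX$
and $t\ge L$, the inequalities
\[
d(\gamma_v(t),\tilde R)\ge\delta\qquad\text{and}\qquad
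d(\gamma_v(t),\gamma_w(t))\ge\delta/2
\]
imply $d(\gamma_v(t+L),\gamma_w(t+L))\ge2$.
\end{lemma}

\begin{proofof}{Lemma~\ref{widen}}
Otherwise choose a counterexample $o_m,v_m,w_m,t_m$ for each $L=m\in\mathbb N$,
and put $\alpha_m(u):=\gamma_{v_m}(t_m+u)$ and $\beta_m(u):=\gamma_{w_m}(t_m+u)$.
For $|u|\le m$ we have
\[
d(\alpha_m(u),\beta_m(u))\le2\qquad\text{and}\qquad
d(\alpha_m(u),\beta_m(0))\ge\max\{|u|,\ \delta/2-|u|\}\ge\delta/4 .
\]
The first estimate follows from~\eqref{convex}. The second is the triangle
inequality, with third point $o_m$ or $\alpha_m(0)$ respectively. After applying
elements of $\Gamma$ and passing to a subsequence, $\alpha_m$ and $\beta_m$
converge to geodesics $\alpha$ and $\beta$. These satisfy both estimates for all
$u\in\mathbb R$, so they stay at bounded distance and have different images.
By the flat strip theorem $\alpha(0)\in\tilde R$, which contradicts
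$d(\alpha_m(0),\tilde R)\ge\delta$.
\end{proofof}

\section{Rays Avoiding Higher Rank Vectors}\label{rays}

In this section $\dim R\le k$, and a number $\theta>0$ is given. The goal is
Proposition~\ref{bad}, which describes the rays that come close to $\tilde R$ at
one of their control times.

\subsection{Idea}

A geodesic of higher rank never leaves $\tilde R$. So it suffices to find
geodesics which are $\delta$-far from $\tilde R$ at a sequence of times with
bounded gaps. We let these times depend on a parameter $s\in[0,1]$. This adds one
dimension for each of the two rays of a geodesic, and these two dimensions are
what is needed to reach the bound $k<n/2$. Differences in direction grow from
one control time to the next by Lemma~\ref{widen}. To make differences in $s$
grow as well, we apply a rapidly oscillating map to $s$ at each step.

\subsection{Choice of Constants}

\begin{enumerate}
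\item Take $\delta$ and $V_0,\dots,V_k$ from Lemma~\ref{colour}, and put
$G:=\{x\in X\mid d(x,\tilde R)>\delta\}$. Thus $X=G\cup V_0\cup\dots\cup V_k$.
\item Take $L$ from Lemma~\ref{widen}, and put $T:=\max\{L+1,\ 2/\theta\}$.
\item Define $\tau:[0,1]\to[0,1]$ by $\tau(s):=|\sin(2\pi s/\delta)|$. It maps
every closed subinterval of length at least $\delta/2$ onto $[0,1]$. We write
$\tau^j$ for its $j$-th iterate.
\end{enumerate}

\subsection{Construction}

Only now do we fix a point $o\in X$, so the constants are independent of it. Put
$Y:=U_oX\times[0,1]$. For $j\ge1$ the \textbf{control times} and
\textbf{control points} of $(v,s)\in Y$ are
\[
t_j(s):=jT+\tau^j(s)\qquad\text{and}\qquad x_j(v,s):=\gamma_v(t_j(s)).
\]
Note that $t_j(s)\ge T>L$ and $t_{j+1}(s)\ge t_j(s)+L$. Since $\gamma_w$ has unit
speed, any $(v,s),(w,s')\in Y$ satisfy
\begin{equation}\label{shift}
\Bigl|\,d\bigl(x_j(v,s),x_j(w,s')\bigr)
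      -d\bigl(\gamma_v(t_j(s)),\gamma_w(t_j(s))\bigr)\Bigr|
\;\le\;|\tau^j(s)-\tau^j(s')|\;\le\;1 .
\end{equation}
The maps $x_j:Y\to X$ are continuous, so for $0\le i\le k$ we obtain open sets
\[
W_i:=\bigcup_{m\ge1}\bigl\{\,y\in Y\;\big|\;
x_1(y),\dots,x_{m-1}(y)\in G\ \text{ and }\ x_m(y)\in V_i\,\bigr\}.
\]

\subsection{Properties of the Construction}

\begin{lemma}\label{stretch}
Let $C\subset Y$ be the image of a path.
\begin{enumerate}
\item[(a)] If $C$ contains points $(v,s)$ and $(w,s')$ with $\|v-w\|\ge\theta$
or $|s-s'|=1$, then $\diam x_1(C)\ge1$.
\item[(b)] If $j\ge1$, $x_j(C)\subset G$ and $\diam x_j(C)\ge\delta$, then
$\diam x_{j+1}(C)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma~\ref{stretch}}
The projection of $C$ to $[0,1]$ is a compact interval $J$. Suppose that $j\ge0$
and that the interval $\tau^j(J)$ has length at least $\delta/2$. Then
$\tau^{j+1}(J)=[0,1]$. As $d(o,x_{j+1}(v,s))=(j+1)T+\tau^{j+1}(s)$, it follows
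that $\diam x_{j+1}(C)\ge1$.

(a) The case $|s-s'|=1$ is this observation for $j=0$. If $\|v-w\|\ge\theta$,
then \eqref{convex} and~\eqref{shift} give $\diam x_1(C)\ge T\theta-1\ge1$.

(b) By the observation we may assume that $\tau^j(J)$ is shorter than
$\delta/2$. Choose $(v,s),(w,s')\in C$ with $d(x_j(v,s),x_j(w,s'))\ge\delta$.
By~\eqref{shift}, the rays $\gamma_v$ and $\gamma_w$ are at least $\delta/2$
apart at time $t_j(s)$, when $\gamma_v$ is in $G$. By Lemma~\ref{widen}
and~\eqref{convex}, they are at least $2$ apart at time $t_{j+1}(s)$.
Now~\eqref{shift} for $j+1$ gives $d(x_{j+1}(v,s),x_{j+1}(w,s'))\ge1$.
\end{proofof}

\begin{proposition}\label{bad}
The open sets $W_0,\dots,W_k\subset Y$ have the following properties.
\begin{enumerate}
\item[(a)] If $y\in Y$ lies in no $W_i$, then $x_j(y)\in G$ for all $j\ge1$.
\item[(b)] If $(v,s)$ and $(w,s')$ are joined by a path in one of the $W_i$, then
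$\|v-w\|<\theta$ and $|s-s'|<1$.
\end{enumerate}
\end{proposition}

\begin{proofof}{Proposition~\ref{bad}}
(a) If $y$ has a control point outside $G$, then the first such point lies in
some $V_i$, and so $y\in W_i$.

(b) Suppose that the path $c:I_0\to W_i$ is a counterexample. We construct
compact intervals $I_0\supset I_1\supset\cdots$ whose images $C_j:=c(I_j)$
satisfy
\begin{equation}\label{nested}
x_l(C_j)\cap V_i=\emptyset\quad\text{for }1\le l\le j,
\qquad\text{and}\qquad \diam x_{j+1}(C_j)\ge1 .
\end{equation}
For $j=0$ this is Lemma~\ref{stretch}(a). Given $I_{j-1}$, apply
Lemma~\ref{colour}(b) to the path $x_j\circ c|_{I_{j-1}}$. We get
$I_j\subset I_{j-1}$ such that $x_j(C_j)$ misses $V_i$ and has diameter at least
$\delta$. This gives the first half of~\eqref{nested}. Every $y\in C_j$ belongs
to $W_i$, and by that first half its index $m$ in the definition of $W_i$
exceeds $j$. Hence $x_j(C_j)\subset G$, and Lemma~\ref{stretch}(b) gives the
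second half.

The nested compact sets $C_j$ have a common point $y$. By~\eqref{nested} none of
its control points lies in $V_i$, which contradicts $y\in W_i$.
\end{proofof}

\section{From Rays to Complete Geodesics}\label{lines}

It remains to choose a vector whose forward and backward rays are both good. We
use the following version of the Hex theorem~\cite{Ga}, together with its usual
derivation from Brouwer's theorem.

\begin{lemma}\label{hex}
Let $Q_1,\dots,Q_N$ be relatively open subsets of $Q=[0,1]^N$. Suppose that, for
each $i$, no path in $Q_i$ joins the faces $\{z_i=0\}$ and $\{z_i=1\}$. Then the
sets $Q_i$ do not cover $Q$.
\end{lemma}

\begin{proofof}{Lemma~\ref{hex}}
Note that $Q_i\ne Q$. Put $F_i(z):=d(z,Q\setminus Q_i)$ on the path components of
$Q_i$ that meet $\{z_i=0\}$, and $F_i(z):=-d(z,Q\setminus Q_i)$ elsewhere. The
path components of $Q_i$ are open in $Q$, so $F_i$ is continuous. Moreover
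$F_i\ge0$ on $\{z_i=0\}$ and $F_i\le0$ on $\{z_i=1\}$. By Brouwer's theorem, the
map $Q\to Q$ with coordinates $\min\{1,\max\{0,z_i+F_i(z)\}\}$ has a fixed point
$z$. There $F_i(z)>0$ would force $z_i=1$, and $F_i(z)<0$ would force $z_i=0$.
Both are excluded. So $F_i(z)=0$, that is $z\notin Q_i$, for every $i$.
\end{proofof}

\begin{theorem}\label{main}
Let $M$ be a closed $n$-manifold of nonpositive curvature. Assume that
$\sdim\Rh<n/2$, or merely that $\dim p(\Rh)<n/2$. Then for each $\epsilon>0$
there is a closed, flow invariant set $Z_\epsilon\subset UM\setminus\Rh$ such
that $Z_\epsilon\cap U_oM$ is $\epsilon$-dense in $U_oM$ for every $o\in M$. In
particular, $Z_\epsilon$ is full and $\epsilon$-dense in $UM$.
\end{theorem}

\begin{proofof}{Theorem~\ref{main}}
Put $k:=\dim R$. By Lemma~\ref{compare}, either hypothesis gives $2k+1\le n$. We
may assume $\epsilon\le1$. Take the constants of Section~\ref{rays} for
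$\theta:=(\sin\epsilon)/\sqrt n$, and define
\[
Z_\epsilon:=\Bigl\{\,w\in UM\;\Big|\;
\max_{|u|\le T+1}d(\gamma_w(t+u),R)\ge\delta\ \text{ for all }t\in\mathbb R\Bigr\}.
\]
This set is flow invariant. It is closed, because for each $t$ the maximum is
continuous in $w$. It misses $\Rh$, because $\gamma_w$ lies in $R$ if $w\in\Rh$.
So it suffices to find, for given $o\in X$ and $v_0\in U_oX$, a vector in $U_oX$
that makes an angle less than $\epsilon$ with $v_0$ and projects into
$Z_\epsilon$.

Since $2k+1\le n$, we can extend $v_0$ to an orthonormal system
$v_0,e_1^+,\dots,e_k^+,e_1^-,\dots,e_k^-$ in $T_oX$. Let $Q=[0,1]^{2k+2}$ have
coordinates $z_0^+,\dots,z_k^+,z_0^-,\dots,z_k^-$. For $z\in Q$ put
\[
e(z):=\theta\sum_{i=1}^k\bigl(z_i^+e_i^++z_i^-e_i^-\bigr),\qquad
v(z):=e(z)+\sqrt{1-\|e(z)\|^2}\;v_0 .
\]
As $\|e(z)\|\le\theta\sqrt{2k}<\sin\epsilon$, the unit vector $v(z)$ makes an
angle less than $\epsilon$ with $v_0$. Consider the continuous maps and the
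$2k+2$ open sets
\[
y^\pm:Q\to Y,\quad y^\pm(z):=(\pm v(z),z_0^\pm),\qquad\qquad
Q_i^\pm:=(y^\pm)^{-1}(W_i)\quad(0\le i\le k).
\]
No path in $Q_i^\pm$ joins the faces $\{z_i^\pm=0\}$ and $\{z_i^\pm=1\}$. Indeed,
$y^\pm$ would map it to a path in $W_i$ whose end points $(w,s)$ and $(w',s')$
satisfy $|s-s'|=1$ if $i=0$, and
$\|w-w'\|\ge|\langle w-w',e_i^\pm\rangle|=\theta$ if $i\ge1$. This is impossible
by Proposition~\ref{bad}(b).

By Lemma~\ref{hex}, some $z\in Q$ lies in none of the sets $Q_i^\pm$. By
Proposition~\ref{bad}(a), all control points of $y^+(z)$ and of $y^-(z)$ lie in
$G$. In other words, $\gamma_{v(z)}$ has distance greater than $\delta$ from
$\tilde R$ at the times $t_j(z_0^+)$ and $-t_j(z_0^-)$ for all $j\ge1$. Since
$t_j$ takes values in $[jT,jT+1]$, every real number is within $T+1$ of one of
these times. Hence $v(z)$ projects into $Z_\epsilon$.
\end{proofof}

\begin{remark}\leavevmode
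\begin{enumerate}
\item The sets $Z_\epsilon$ and $\Rh$ are compact and disjoint, so their distance
is positive. Thus every unit vector can be turned by less than $\epsilon$ so
that its whole orbit avoids a neighbourhood of $\Rh$ depending only on $M$ and
$\epsilon$. This is the uniform statement \cite[Theorem~9.1]{Re03}.
\item The proof applies unchanged to any compact set $R\supset p(\Rh)$ with
$\dim R<n/2$. The set $Z_\epsilon$ then misses every vector whose geodesic lies
in $R$.
\end{enumerate}
\end{remark}

\end{document}
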